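\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand\Z{{\mathbb Z}}
\newcommand\C{{\mathbb C}}
\newcommand\hol{\operatorname{hol}}

\begin{document}

\title{Classification of minimal bridge spheres of Montesinos links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the minimal bridge spheres of all Montesinos links up to isotopy. For a link with $r\ge3$ tangles, the isotopy classes correspond to the elements of an explicit abelian group that are sums of $r-2$ signed generators. For generic tangles there are $6,33,180,985,\dots$ classes when $r=3,4,5,6,\dots$. The case $r=3$ completes Y.~Jang's classification of the 3-bridge spheres of arborescent links and settles her conjecture on Montesinos links, which needs a parity correction.
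\end{abstract}

\section{Introduction}

A sphere in $S^3$ is an {\it $n$-bridge sphere} of a link $L$ if it divides $(S^3,L)$ into two trivial $n$-string tangles. It is {\it minimal} if $n$ is the bridge number of $L$. Two bridge spheres are {\it isotopic} if an isotopy of $S^3$ preserving $L$ carries one onto the other. Uniqueness theorems are known for 2-bridge links \cite{Ot} and for torus knots \cite{Oz}.

Jang \cite{J} classified the 3-bridge spheres of the 3-bridge arborescent links other than Montesinos links. For the excluded links she obtained the following bound, using the classification of Heegaard splittings in \cite{BCZ}. Here $\rho$ is the symmetry induced by the half-turn along the Seifert fibers of the double branched covering.

\begin{theorem}[{\cite[Theorems 1.7 and 1.8, Remark 2.6, Section 7]{J}}]\label{jang}
Let $L$ be a Montesinos link with three tangles. Every 3-bridge sphere of $L$ lifts, up to isotopy, to one of the three vertical Heegaard surfaces of the double branched covering. If $S$ and $S'$ have isotopic lifts, then $S'$ is isotopic to $S$ or to $\rho(S)$. Thus $L$ has at most six 3-bridge spheres. If $L$ is elliptic, it has only one.
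\end{theorem}

The covering cannot distinguish $S$ from $\rho(S)$. Jang gave sufficient conditions for isotopies among the six spheres \cite[Remark 7.5]{J} and conjectured that they are necessary. In this paper we solve the classification problem for any number of tangles.

Throughout, $L=M(\beta_1/\alpha_1,\dots,\beta_r/\alpha_r)$, with $r\ge3$ and $\alpha_i\ge2$, is the link obtained by joining rational tangles $T_1,\dots,T_r$ of slopes $\beta_i/\alpha_i$ in a cyclic row. Indices are taken modulo $r$. The tangles $T_j$ and $T_{j+1}$ are joined by an upper {\it strand} $t_j^+$ and a lower strand $t_j^-$. The bridge number of $L$ is $r$ \cite{BZ}.

\begin{notation}
Let $e_1,\dots,e_r$ be the standard basis of $\Z^r$. We call the vectors $\pm e_j$ {\it tokens}. The set of sums of $r-2$ tokens is
\[
\Omega_r=\Big\{s\in\Z^r:\ \sum|s_j|\le r-2,\ \ \sum s_j\equiv r \pmod 2\Big\}.
\]
We call $i$, or $T_i$, {\it special} if $\beta_i=\pm1+n_i\alpha_i$ for an integer $n_i$. Then $T_i$ is a vertical column of $\alpha_i$ half-twists followed by $n_i$ horizontal half-twists, and we put
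\[
g_i=e_{i-1}+(-1)^{n_i}e_i .
\]
If $\alpha_i=2$, both parities of $n_i$ occur, and we admit both vectors. Let $\Lambda\subset\Z^r$ be the subgroup generated by all these vectors.
\end{notation}

In Section \ref{sec-con} we construct an $r$-bridge sphere $S(s)$ for each $s\in\Omega_r$. Our first result says that this list is complete. For $r=3$ it is the list of Theorem \ref{jang}.

\begin{theorem}\label{list}
Every $r$-bridge sphere of $L$ is isotopic to $S(s)$ for some $s\in\Omega_r$.
\end{theorem}

The second result determines the coincidences in the list.

\begin{theorem}\label{dist}
For $s,s'\in\Omega_r$, the spheres $S(s)$ and $S(s')$ are isotopic if and only if $s-s'\in\Lambda$.
\end{theorem}

Each $g_i$ identifies two consecutive basis vectors up to sign. Hence $\Z^r/\Lambda\cong\Z^m\oplus(\Z/2)^{m'}$, where each $e_j$ maps to a generator of one of the summands.

\begin{corollary}\label{count}
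The number $\mu$ of isotopy classes of minimal bridge spheres of $L$ is the coefficient of $x^{r-2}$ in
\[
(1+x)^{m+m'-1}/(1-x)^{m+1}.
\]
In particular:
\begin{itemize}
\item[(1)] $\mu\le\sum_{k=0}^{r-2}\binom{r-1}{k}\binom{2r-2-k}{r}$, with equality if and only if no tangle is special. The bound is $6,33,180,985$ for $r=3,4,5,6$.
\item[(2)] A pretzel link $P(p_1,\dots,p_r)$ with all $|p_i|\ge2$ has $\mu=r-1$ if $r$ is even and all $|p_i|\ge3$, and has $\mu=1$ otherwise.
\item[(3)] For $r=3$, the number $\mu$ is given by Table \ref{tab}.
\end{itemize}
\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}\hline
special tangles & $(m,m')$ & $\mu$\\ \hline\hline
none & $(3,0)$ & 6\\
one, with $\alpha_i\ge3$ & $(2,0)$ & 4\\
one, with $\alpha_i=2$ & $(1,1)$ & 3\\
two, both with $\alpha_i\ge3$ & $(1,0)$ & 2\\
three, all $\alpha_i\ge3$, and $n_1+n_2+n_3$ odd & $(1,0)$ & 2\\
three, all $\alpha_i\ge3$, and $n_1+n_2+n_3$ even & $(0,1)$ & 1\\
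two or three, some $\alpha_i=2$ & $(0,1)$ & 1\\ \hline
\end{tabular}
\caption{3-bridge spheres of Montesinos links}\label{tab}
\end{table}

Together with \cite[Theorems 1.2 and 1.5]{J}, this classifies the 3-bridge spheres of all 3-bridge arborescent links. The numbers in Table \ref{tab} agree with Jang's conjecture except in the fifth row, where the table of \cite[Remark 7.5]{J}, read literally, identifies all six spheres. For example, $M(1/3,1/3,-2/3)$ has two components, and either component can be the one with two bridges. We do not treat non-minimal bridge spheres.

We now describe the proofs and their sources. For Theorem \ref{list}, we untelescope a bridge sphere as in Scharlemann--Thompson \cite{ST}, Hayashi--Shimokawa \cite{HS} and Taylor--Tomova \cite{TT}. The result is a triangulation of an $r$-gon with one token on each triangle. The analysis of the pieces is modeled on the work of Moriah--Schultens \cite{MS} and Scharlemann \cite{Sc} on Heegaard surfaces. To recover the bridge sphere we use amalgamation \cite{Sch,La}. In the presence of a link, amalgamation can be obstructed \cite{Ta}. For spheres the obstruction disappears if one amalgamates in a suitable order.

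For Theorem \ref{dist}, we use a determinant formed from the meridians of the bridges. It is inspired by the torsion with which Lustig and Moriah \cite{LM} distinguished vertical Heegaard splittings, and by the representations studied by Cornwell \cite{Co}. The additional ingredient is that the determinant is defined on a flat line bundle along $L$. It therefore records how the bridges travel along $L$ during an isotopy.

Section \ref{sec-gen} treats amalgamation. Section \ref{sec-con} constructs $S(s)$ and the isotopies in Theorem \ref{dist}. Section \ref{sec-list} proves Theorem \ref{list}, using a proposition proved in Section \ref{sec-prop}. Section \ref{sec-class} distinguishes the spheres.

\section{Bridge spheres and generalized splittings}\label{sec-gen}

Surfaces are transverse to $L$, and isotopies preserve $L$. The points of $F\cap L$ are the {\it punctures} of a surface $F$, and $|F|$ is their number. A curve in $F$ is {\it inessential} if it bounds a disk in $F$ with at most one puncture. A {\it c-disk} for $F$ is a disk with at most one puncture that meets $F$ exactly in its boundary, an essential curve. If there is none, $F$ is {\it c-incompressible}. Since $L$ is prime and non-split, a sphere with at most two punctures bounds a {\it trivial ball}, which meets $L$ in at most one unknotted arc. We use the resulting innermost disk arguments freely.

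A {\it body} $W$ is built from trivial balls (0-handles) and products $F\times I$ over punctured spheres by attaching 1-handles in the pattern of a tree. The core of a 1-handle is either disjoint from $L$ or contained in $L$; in the latter case the handle is {\it singular}. The spheres $F\times\{0\}$ form $\partial_-W$, and the remaining boundary sphere is $\partial_+W$. These are the genus zero v.p.-compressionbodies of \cite{TT}.

Every component $F$ of $\partial_-W$ satisfies $|F|\le|\partial_+W|$. Suppose that all these components have at least four punctures. Then equality holds only for a product, and we have the following standard facts. For (B1) see \cite[Section 3]{TT}; the other two follow by surgery along outermost arcs.
\begin{itemize}
\item[(B1)] $\partial_-W$ is c-incompressible. Unless $W$ is a product or a trivial ball, $\partial_+W$ has a c-disk in $W$. Every such disk is a cocore in some handle structure and cuts $W$ into two bodies.
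\item[(B2)] Any two handle structures are related by isotopies and by adding and deleting cocores. If neither has singular 1-handles, none are needed in between.
\item[(B3)] A nonempty c-incompressible union of annuli and twice-punctured disks with essential boundary in $\partial_+W$ is $\partial$-compressible.
\end{itemize}

A {\it splitting sphere} of a submanifold $Z\subset S^3$ divides it into a lower body $W_-$ and an upper body $W_+$. It is {\it strongly irreducible} if every c-disk in $W_-$ meets every c-disk in $W_+$. A {\it generalized splitting} consists of disjoint {\it thin} spheres, cutting $S^3$ into {\it pieces}, and a {\it thick} splitting sphere in each piece. Each thin sphere must adjoin one upper body and one lower body. Put
\[
\nu=\sum_{H\ \rm thick}(|H|-2)-\sum_{F\ \rm thin}(|F|-2).
\]

Handle structures on the bodies give an upward gradient-like flow tangent to $L$. Its critical points have index $0$ or $1$ in the lower bodies and index $2$ or $3$ in the upper bodies. The flow on a connected union of pieces is {\it clear} if no trajectory runs from a point of index 2 to a point of index 1. Away from $L$ this holds generically, even in one-parameter families, because such a trajectory requires two finite subsets of a thin sphere to meet. So the only obstruction is a trajectory along $L$.

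For a clear flow, the critical points of index at most 1 can be moved below the others. These points, their descending trajectories and the lower boundary then form the spine of the lower body of a splitting sphere, the {\it amalgam}. Amalgamating in stages with the same flow gives the same result. A ball with a splitting sphere is called a {\it cap}.

\begin{lemma}\label{cap}
Let some boundary spheres of a piece $Z$ be filled with caps. The union has a clear flow. If all boundary spheres of $Z$ have at least four punctures, then all clear flows give isotopic amalgams.
\end{lemma}

\begin{proof}
Let $W$ be the body of a cap that contains its boundary. Since $\partial_-W$ is connected and the handles form a tree, every singular 1-handle of $W$ has an end on a 0-handle. So we can cancel these 1-handles one at a time. Once this is done in every cap, any generic flow is clear, whatever the handle structure on $Z$. Indeed, an obstructing trajectory would cross a thin sphere and have an end in one of the bodies $W$.

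If the flow was clear to begin with, the cancellations keep it clear and preserve the amalgam. To see this, let the cap lie below $Z$. A trajectory that descends along $L$ from a point of index 1 into $W$ meets no critical point in $W$, so the cancellations do not affect it. The other case is symmetric.

Now apply (B2) to each body, using no singular 1-handles in the bodies $W$. We obtain a family of clear flows. Along it, the lower spine changes only by isotopies, edge slides, and the insertion or collapse of edges. These preserve its regular neighborhood.
\end{proof}

The pieces of a generalized splitting form a tree. Choose one as the root. Working from the leaves toward the root, Lemma \ref{cap} turns each branch into a cap and finally produces a bridge sphere. It has $\nu+2$ punctures, by an Euler characteristic count. Hence
\begin{equation}\label{nu}
\nu\ge2r-2\quad\text{for every generalized splitting.}
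\end{equation}

\begin{lemma}\label{root}
Suppose that all thin spheres have at least four punctures. The resulting bridge sphere, which we also call the amalgam, does not depend on the root. It is unchanged if two adjacent pieces are replaced by their amalgam with respect to a clear flow.
\end{lemma}

\begin{proof}
Let $Z_1,Z_2$ be adjacent. Turn all other branches into caps without singular 1-handles, and let $X_k$ be the cap formed from $Z_k$ and the caps adjoining it. By amalgamating in stages, we see that either choice of root $Z_k$ gives an amalgam of $X_1$ and $X_2$. This is unique by Lemma \ref{cap}. A clear flow on $Z_1\cup Z_2$ remains clear when the caps are added. Its amalgam can be formed by first combining $Z_1$ with $Z_2$, or by first forming $X_1$ and $X_2$.
\end{proof}

We also need a form of the usual sweep-out argument.

\begin{lemma}\label{sweep}
Let $H$ be a strongly irreducible splitting sphere of $Z$, with c-disks $D_\pm\subset W_\pm$. Let $\Sigma\subset Z$ be a surface whose boundary lies in $H\cup\partial Z$ and misses $D_\pm$. After an isotopy of $\Sigma$ fixing its boundary, every curve of $\Sigma\cap H$ that is inessential in $\Sigma$ is inessential in $H$. In particular, a curve in $H$ that misses $D_\pm$ and bounds a disk in $Z$ with at most one puncture is inessential in $H$.
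\end{lemma}

\begin{proof}
We can push $\Sigma$ off $D_-$, and we can also push it off $D_+$. Join these two positions by a generic isotopy. Suppose that the conclusion fails at every regular time. Then, at each such time, an innermost offending curve bounds a c-disk in $W_-$ or $W_+$. List these disks in order, starting with $D_-$ and ending with $D_+$. The curves just before and just after a tangency, or a passage through a puncture, can be made disjoint in $H$. So consecutive disks have disjoint boundaries. Some consecutive pair lies in opposite bodies, a contradiction.
\end{proof}

\section{The bridge spheres $S(s)$}\label{sec-con}

The Seifert fibration of the double branched covering descends to a map $p:S^3\to P$ onto an $r$-gon with vertices $v_1,\dots,v_r$. The fibers over interior points are circles. Over the {\it side} $j$, which joins $v_j$ to $v_{j+1}$, lies a {\it band} with edges $t_j^\pm$. Over $v_i$ lies the {\it core} of $T_i$, an arc with ends on $L$ whose regular neighborhood is $T_i$. If $t$ is a strand, $\bar t$ denotes the other strand on the same side.

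A {\it chord} is an arc in $P$ joining two different sides. Its preimage is a 4-punctured sphere. A {\it block} is the preimage of a region cut out by disjoint chords. Its {\it corners} are its boundary spheres and the tangles $T_i$ that it contains. A surface is {\it vertical} if it is a union of fibers. An arc is {\it horizontal} if it projects injectively to $P$, with interior in the interior of $P$.

A {\it triangle} is a block with three corners $F,F',F''$, all of them boundary spheres. For a strand $t$ joining $F$ to $F'$, let $H_t$ be the frontier of a regular neighborhood of $F\cup t\cup F'$. The band gives a bridge disk for $\bar t$. A neighborhood of the union of $F$, $F'$ and the band has frontier parallel to $F''$. Hence $H_t$ is a 6-punctured splitting sphere. One of its bodies has a single 1-handle, along $t$. The other is a neighborhood of $F''$ and a horizontal arc, or {\it stem}, from $\bar t$ to $F''$.

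Cut off $T_1,\dots,T_r$, and divide the rest of $S^3$ into $r-2$ triangles. Such a division is a triangulation of the dual $r$-gon, whose vertices are the sides of $P$. We {\it decorate} it by giving each triangle a token $\pm e_j$, where $j$ is one of its three vertices. In that triangle we take the splitting sphere $H_t$ with $t=t_j^\pm$. In each $T_i$ we take a sphere parallel to the boundary. There are exactly two consistent choices of upper and lower bodies, and they are opposite. We obtain a generalized splitting with $\nu=2r-2$, whose amalgam is an $r$-bridge sphere.

A {\it move} replaces two adjacent decorated triangles by any decorated triangulation of the same quadrilateral with the same sum of tokens.

\begin{lemma}\label{square}
A move does not change the amalgam.
\end{lemma}

\begin{proof}
If the sum is $\pm2e_j$, it determines both the diagonal and the tokens. Otherwise the two triangles select different strands, so the flow on their union is clear. By Lemma \ref{root}, it suffices to see that the amalgam in this union depends only on the sum. Let $F_1,\dots,F_4$ be its corners in cyclic order. We read off one body by prolonging the spines through the common sphere.

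(a) Suppose that the selected strands $t,t'$ join $F_1$ to $F_2$ and $F_2$ to $F_3$. For either diagonal, one body is a neighborhood of $F_1\cup t\cup F_2\cup t'\cup F_3$.

(b) Suppose that $t$ joins $F_1$ to $F_2$ and $t'$ joins $F_3$ to $F_4$. One body is a neighborhood of $F_1\cup t\cup F_2$ and a horizontal arc from $\bar t'$ to $F_1$ or $F_2$. If the common sphere separates $F_1\cup F_2$ from $F_3\cup F_4$, this arc is the prolonged stem of $\bar t'$, and it can be led to either of $F_1,F_2$. For the other diagonal, it is the stem in the triangle that selects $t'$.

(c) Suppose that the sum is zero. Say that $t$ and $\bar t$ join $F_1$ to $F_2$, and that the triangle containing $F_1$ and $F_4$ selects $t$. One body is a neighborhood of $F_2$, $F_4$, a stem from $F_4$ to $\bar t$, and the segment of $\bar t$ from that stem to $F_2$. Slide the end of the stem along this segment. The body becomes a neighborhood of $F_2\cup F_4$ and a horizontal arc between them, whichever side and strands were selected.

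In (b) and (c), the horizontal arc is determined up to isotopy by its destinations. Indeed, two such arcs can be placed in one vertical twice-punctured disk or annulus, and their ends may slide on the boundary spheres.
\end{proof}

\begin{lemma}\label{tokens}
Let $n-2$ tokens be given at vertices of an $n$-gon. Choose one of them, $\xi$, and an edge at its vertex. Some decorated triangulation uses exactly these tokens and has $\xi$ on the triangle containing that edge.
\end{lemma}

\begin{proof}
Number the vertices $0,\dots,n-1$ so that $\xi$ is at $0$ and the edge joins $n-1$ to $0$. Let the other tokens be at $j_1\le\dots\le j_{n-3}$, and put $j_{n-2}=n-1$. Let $c\ge1$ be least with $j_c\ge c$. Give $\xi$ to the triangle $(0,c,n-1)$. The first $c-1$ tokens lie in the polygon $0,\dots,c$, and the remaining $n-c-2$ lie in the polygon $c,\dots,n-1$. Apply induction to both.
\end{proof}

\begin{proposition}\label{moves}
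Two decorated triangulations of an $n$-gon with the same sum $s$ are related by moves.
\end{proposition}

\begin{proof}
We use induction, and may assume $n\ge5$. Choose $j$ with $s_j=0$ such that $s_{j+1}\ne0$ unless $s=0$. Let $\eta$ be the token at $j+1$ with the sign of $s_{j+1}$, or $e_{j+1}$ if $s=0$. It suffices to reach a triangulation in which $(j-1,j,j+1)$ is a triangle carrying $\eta$. We can then delete this triangle.

First we remove the diagonals at $j$. A diagonal $jc$ can be flipped by a move unless its two triangles carry equal tokens at $j$ or equal tokens at $c$. Suppose that diagonals at $j$ exist and none can be flipped. If some triangle carried a token at $j$, all triangles at $j$ would carry the same token, contrary to $s_j=0$. It follows that there is just one diagonal $jc$, and both its triangles carry the same token $\xi$ at $c$.

One of the two polygons cut off by $jc$ contains a token $\xi'\ne\xi$ at a vertex of its triangle at $j$: take $\eta$ if $s\ne0$, and $-\xi$ if $s=0$. By Lemma \ref{tokens} and induction, moves in that polygon put $\xi'$ on this same triangle. Now $jc$ can be flipped.

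We may thus assume that $(j-1,j,j+1)$ is a triangle. Its token $\xi$ is at $j\pm1$. If $\xi\ne\eta$, then $s-\xi$ is a sum of $n-3$ tokens, none at $j$, which include $\eta$. This is clear if $s\ne0$. If $s=0$, then $n\ge6$ and we may include the pair $\eta,-\eta$. By Lemma \ref{tokens} and induction, we can put $\eta$ on the adjacent triangle. One more move exchanges $\xi$ and $\eta$.
\end{proof}

We can now define $S(s)$, for $s\in\Omega_r$, as the amalgam of any decorated triangulation with sum $s$.

\begin{lemma}\label{twist}
Let $i$ be special. In the triangle adjoining $T_i$, replacing the token $\pm e_{i-1}$ by $\mp(-1)^{n_i}e_i$ does not change the amalgam.
\end{lemma}

\begin{proof}
Let $F$ and $F'$ be the other corners of the triangle, to the left and right of $T_i$. The union of the triangle and $T_i$ is $S^2\times I$. Put $F$ at the top and $F'$ at the bottom, and make the twist column a vertical 2-braid. Its top left end rises to $F$, and its bottom right end descends to $F'$. Its top right end passes over one maximum, and its bottom left end passes under one minimum. The other strands are monotone. A level sphere through the braid is a splitting sphere.

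The core of $T_i$ is a rung between the two strings, and it can be slid to either end of the braid. At the top, the rung and the top left strand form a stem for the maximum. So the upper body is a neighborhood of $F\cup t_{i-1}^+\cup T_i$. Likewise, the lower body is a neighborhood of $T_i$, $F'$ and the bottom right strand. That strand is $t_i^-$ if $n_i$ is even and $t_i^+$ if $n_i$ is odd. Now apply Lemma \ref{root}. The other sign is symmetric.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{dist}]
Write $s$ as a sum of $r-2$ tokens. By Lemmas \ref{tokens} and \ref{twist}, we may replace any token by another with the same image in $\Z^r/\Lambda$ without changing the sphere. We may also replace a pair $\xi,-\xi$ by any other such pair. These operations reduce the tokens to a fixed shortest expression for the class of $s$, together with pairs $e_1,-e_1$. The result depends only on that class.
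\end{proof}

\section{Proof of Theorem \ref{list}}\label{sec-list}

If $r=3$, then $S(e_j)$ is the frontier of a neighborhood of $T_j\cup t_j^+\cup T_{j+1}$. It lifts to the vertical Heegaard surface of the corresponding two singular fibers, and $\rho(S(e_j))=S(-e_j)$. So Theorem \ref{jang} applies. Assume from now on that $r\ge4$.

We use two standard facts about surfaces.
\begin{itemize}
\item[(V1)] In a block with at least three corners, a c-incompressible surface with no $\partial$-parallel component and no sphere component with at most two punctures is isotopic to a surface each of whose components is vertical or transverse to the fibers. This is the verticalization theorem of \cite{BS}. A component transverse to the fibers and to $L$ has no punctures, and its boundary curves are not fibers.
\item[(V2)] In $T_i$, or in a collar of a 4-punctured sphere, a connected c-incompressible surface with nonempty boundary on one boundary sphere is a $\partial$-parallel annulus, a $\partial$-parallel disk with at most two punctures, or a meridian disk of $T_i$. The boundary of the meridian disk meets a fiber minimally in $2\alpha_i\ge4$ points.
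\end{itemize}
The second fact is the equivariant form of the classification of incompressible surfaces in a solid torus and in $T^2\times I$. The following proposition is proved in the next section.

\begin{proposition}\label{si}
Let $Z$ be a block with $n\ge3$ corners, where $n\ge4$ or $\partial Z\ne\emptyset$. Let $H$ be a strongly irreducible splitting sphere of $Z$, neither of whose bodies is a product. Then $n=3$, and $H$ is isotopic to the frontier of a neighborhood of two corners and a strand joining them.
\end{proposition}

Let $S$ be an $r$-bridge sphere. Consider the generalized splittings with amalgam $S$ whose thin spheres all have at least four punctures. They have $\nu=2r-2$. Choose one for which the list of the numbers $|H|$ of its thick spheres, in decreasing order, is lexicographically least. No body is a product, since otherwise Lemma \ref{root} would remove a thick sphere.

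{\it Every thick sphere $H$ is strongly irreducible.} Suppose that $D_-$ and $D_+$ are disjoint c-disks in opposite bodies. Choose handle structures having them as cocores, and attach the 2-handle of $D_+$ before the 1-handle of $D_-$. This replaces $H$ by thick spheres $H_1,H_2$ separated by a thin sphere $F$, the middle component of $H$ compressed along both disks. The flow and $\nu$ are unchanged, and
\[
|F|+2\le|H_k|\le|H|-2\qquad(k=1,2).
\]

Suppose that $|F|\le2$, so that $F$ bounds a trivial ball. The spheres in this ball, including $F$, contribute $\sum(|H'|-|F'|)$ to $\nu$. Here the sum is over the pieces in the ball, $H'$ is the thick sphere of the piece, and $F'$ is its boundary sphere in the direction of $F$. All terms are nonnegative, and one is at least 2. Deleting these spheres gives a generalized splitting that violates (\ref{nu}). So $|F|\ge4$. By Lemma \ref{root}, the new splitting has amalgam $S$, contrary to our choice.

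{\it Every thin sphere is c-incompressible.} Otherwise some piece contains a c-disk for its boundary. By Lemma \ref{sweep} and disk exchanges, we may make this disk disjoint from the thick sphere. This contradicts (B1).

By (V1), we may take the thin spheres to be preimages of chords, each with at least two vertices of $P$ on either side. No two of them are parallel. For suppose that two cobound a piece with thick sphere $H$. Delete $H$ and collapse the piece, reversing up and down on one side if necessary. This lowers $\nu$ by $|H|-4$. Hence $|H|=4$ by (\ref{nu}), and a body of $H$ is a product, a contradiction.

Thus Proposition \ref{si} applies to every piece. Each piece is a triangle, possibly with some tangles $T_i$ filled in, and its thick sphere is some $H_t$. By Lemma \ref{root}, $S$ is the amalgam of a decorated triangulation. \qed

\section{Proof of Proposition \ref{si}}\label{sec-prop}

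The hypotheses imply that $|H|\ge6$ and that both bodies contain c-disks. For a side $j$ of $Z$, let $B_j$ be the union of its band with the cores or boundary spheres at its two ends.

\begin{lemma}\label{band}
$H$ meets every $B_j$.
\end{lemma}

\begin{proof}
Otherwise a neighborhood $N$ of $B_j$ lies in a body $W$. Pass to the double branched coverings. The image of $\pi_1(\widetilde N)$ in $\pi_1(\widetilde Z)$ is nonabelian, as one sees in the base orbifold. It centralizes the regular fiber, which is nontrivial in $\pi_1(\widetilde Z)$. But this image factors through $\pi_1(\widetilde W)$, a free product of copies of $\Z$ and $\Z^2$. In such a group, every nontrivial element has abelian centralizer.
\end{proof}

\noindent{\bf Step 1. Cutting along vertical surfaces.}
If $Z$ is closed, let $K$ be a vertical sphere with at least two tangles on each side. Otherwise, fix a boundary sphere $F_0$. Let $K$ consist of $n-2$ disjoint vertical twice-punctured disks, over arcs from the chord of $F_0$ to the sides not adjacent to it. In both cases $K$ is c-incompressible. By Lemma \ref{sweep}, we may isotope $H$ so that all curves of $H\cap K$ are essential in both surfaces. Subject to this, minimize their number.

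Each body $W$ contains a c-disk disjoint from $K$. To see this, take a c-disk meeting $K$ minimally. Closed curves of intersection can be removed, as can arcs that cut off unpunctured disks from $K\cap W$. If arcs remain, an unpunctured outermost subdisk $\partial$-compresses an annulus or twice-punctured disk of $K\cap W$. By minimality of $H\cap K$, this component is not parallel into $H$. So the $\partial$-compression produces a c-disk disjoint from $K$.

By strong irreducibility, the boundaries of these two c-disks lie in the same component $H_*$ of $H\setminus K$. By the last assertion of Lemma \ref{sweep}, all other components are c-incompressible.

\medskip
\noindent{\bf Step 2. Reduction to the case with boundary.}
Suppose that $Z$ is closed. By Lemma \ref{band}, $H$ meets $K$. No component other than $H_*$ is parallel into $K$, by minimality. At least two components of $H\setminus K$ are disks, and each has at least two punctures. One of them is not $H_*$, so it is vertical by (V1). Hence the curves of $H\cap K$ are fibers.

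It follows that all components other than $H_*$ are vertical twice-punctured disks. They all adjoin $H_*$, so they lie on one side of $K$, and $H_*$ lies on the other. Let $T_w$ be the first tangle on the side of the disks. By Lemma \ref{band}, one of the disks separates it from the next tangle. So the first disk, together with a twice-punctured disk $A\subset K$, cuts off a copy $R$ of $T_w$ lying in a body $W$.

By (B3), $A$ is $\partial$-compressible in $W$. It does not $\partial$-compress into $R$, because $\alpha_w\ge2$. Compressing it away from $R$ gives two once-punctured disks that cut $R$ off from $W$. By (B1), removing the interior of $T_w$ from $W$ therefore leaves a body. Thus $H$ is a strongly irreducible splitting sphere of a block with $n$ corners and nonempty boundary. Neither body is a product, since $|H|\ge8$. We may therefore assume that $\partial Z\ne\emptyset$.

\medskip
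\noindent{\bf Step 3. Localization at one corner.}
Now $K$ cuts $Z$ into rational tangles and collars, one for each corner other than $F_0$, and the curves of $H\cap K$ may be taken to be fibers. Let $u$ be the corner whose part contains $H_*$. By (V2), $H$ can be made vertical in all other parts.

Let $Q$ be a vertical sphere just inside the part containing $u$, and let $X$ be the tangle or collar that it cuts off. Push into $X$ those components of $H\setminus X$ that are parallel into $Q$. Then $H\setminus X$ consists of $k$ vertical twice-punctured disks, over arcs ending on sides not adjacent to $u$. By Lemma \ref{band}, each of these $n-2$ sides occurs, so
\begin{equation}\label{k}
k\ge n-2\ge1 .
\end{equation}
The planar surface $H_0=H\cap X$ is connected. Its boundary cuts $Q$ into two twice-punctured disks and $k-1$ annuli, which lie alternately in $W_+$ and $W_-$.

\medskip
\noindent{\bf Step 4. Two disjoint $\partial$-compressions.}
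By (B3), $Q\cap W_+$ and $Q\cap W_-$ are both $\partial$-compressible. The $\partial$-compressing disks lie in $X$. Indeed, the two boundary curves of an annulus lie on different components of $H\setminus X$, and each twice-punctured disk faces a collar or a tangle with $\alpha_i\ge2$.

Suppose that a component $A$ of $Q\cap W_\pm$ is $\partial$-compressed along an arc $a\subset H_0$. Since $|H|\ge6$, at least one resulting disk is a c-disk for $H$. Its boundary lies in a small neighborhood of $\partial A\cup a$.

We claim that there are $\partial$-compressions on opposite sides along disjoint arcs. If $u$ is a tangle, let $\Delta$ be its meridian disk in $X$. If $u$ is a boundary sphere, let $\Delta$ be an unpunctured product annulus in $X$ whose slope is not that of the fiber. Let $\partial\Delta$ meet $\partial H_0$ minimally. Then $\Delta\cap H_0$ contains arcs in every position of $\Delta$. An outermost arc cuts off a disk. Either this disk contains a curve essential in $H$, which gives a c-disk in a body, or disk exchanges turn it into a $\partial$-compressing disk.

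We can push $\Delta$ off a given $\partial$-compressing disk in $W_-$, and also off one in $W_+$. Join these positions by a generic isotopy during which $\partial\Delta$ stays transverse to $\partial H_0$. As in Lemma \ref{sweep}, we obtain two disjoint disks in opposite bodies, each a c-disk or a $\partial$-compressing disk. If either were a c-disk, the preceding paragraph would contradict strong irreducibility. This proves the claim.

Let $A_\pm\subset Q\cap W_\pm$ be the two components concerned, and let $a_\pm\subset H_0$ be the arcs. Again by strong irreducibility, $A_+$ and $A_-$ share a boundary curve.

\medskip
\noindent{\bf Step 5. Identification of $H$.}
A neighborhood $Y$ of $\partial A_+\cup\partial A_-\cup a_+\cup a_-$ in $H_0$ contains the boundaries of c-disks on both sides. Isotope $H$ along the two $\partial$-compressing disks, pushing two strips out of $X$. The new surface $H\cap X$ is a copy of $H_0\setminus Y$. It is c-incompressible by Lemma \ref{sweep}, so (V2) applies to its components.

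\smallskip
{\it Case 1: $A_+$ and $A_-$ are annuli.} Three boundary fibers have been joined into one. So $H\cap X$ is connected and bounded by fibers, and it is parallel to an annulus or a twice-punctured disk in $Q$. After an isotopy, $H$ misses $B_j$ for one of the two sides at $u$. This contradicts Lemma \ref{band}.

\smallskip
{\it Case 2: exactly one of $A_\pm$ is a disk.} The two new boundary curves both encircle the same puncture of that disk. So $H\cap X$ consists of two once-punctured disks parallel into $Q$. Then $H$ can be made to miss $B_j$ for the other side at $u$, again a contradiction.

\smallskip
{\it Case 3: both are disks.} Then $k=1$, and $n=3$ by (\ref{k}). Since $H_0$ is planar, $H\cap X$ has three components, each with one boundary curve. Label the punctures $x_1,x_2\in A_+$ and $y_1,y_2\in A_-$ so that one curve encircles $x_1$, one encircles $y_1$, and the third separates $\{x_2,y_1\}$ from $\{x_1,y_2\}$.

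The first two components are once-punctured disks. The third curve meets a fiber in two points, so it is not a meridian. Its component is therefore parallel to one of the two disks that it bounds in $Q$. By symmetry, assume that this is the disk containing $x_2$ and $y_1$.

Push the once-punctured disk at $y_1$ out of $X$, and pull the strip along $a_+$ back in. Now $Q\cap W_-$ is a disk around $y_2$, and $H\cap X$ is parallel to the rest of $Q$. Outside $X$, the body $W_-$ is a neighborhood of the corner facing $A_-$ and of the strand through $y_2$. Hence $W_-$ is a neighborhood of that corner, that strand and $u$. \qed

\section{Classification of the bridge spheres}\label{sec-class}

It remains to prove the ``only if'' part of Theorem \ref{dist}. We first construct representations of the link group, then define the invariant and compute it for $S(s)$.

\subsection{Representations}

The complement of $L$ is the union of the open solid torus $p^{-1}({\rm Int}\,P)$, the open bands and the open cores. So its group is generated by a fiber $f$ and meridians $a_j$ of the strands $t_j^+$, with one relation for each tangle. When $f=1$, the relation at $T_i$ becomes that of the group $G_i=\langle a_{i-1},a_i\rangle$ of the 2-bridge link $L_i$ of type $(\alpha_i,\beta_i)$. This link is obtained by joining the two left ends of $T_i$ and joining its two right ends.

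Fix $\omega\in\C\setminus\{0,1\}$. A {\it local module} at $i$ is an action of $G_i$ on $\C^2\oplus\C^2$ with the following properties:
\begin{itemize}
\item there is no nonzero fixed vector;
\item the images of $a_{i-1}-1$ and $a_i-1$ are the first and second summands;
\item each of $a_{i-1},a_i$ acts on its own summand as ${\rm diag}(\omega,\omega^{-1})$.
\end{itemize}
Choose a local module at every $i$, independently. Put $V=U_1\oplus\dots\oplus U_r$, with $U_j=\C^2$, and identify $U_{i-1}\oplus U_i$ with the local module at $i$. Let $a_j$ fix $U_l$ for $l\ne j-1,j,j+1$, and let $f$ act trivially.

Since the local module has no fixed vector, $V$ is its direct sum with the common fixed space of $a_{i-1}$ and $a_i$. So the relation of $G_i$ holds on $V$, and $V$ is a representation of the link group. For each meridian $a$, the space $(a-1)V$ has dimension two, and $a$ has determinant 1 both on this space and on $V$.

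\subsection{The determinant of a bridge sphere}

Regard $V$ as a local system on $S^3\setminus L$. The lines $\bigwedge^2(a-1)V$ form a flat line bundle $\lambda$ on $L$. Along both strands $t_j^\pm$ it is identified with $\bigwedge^2U_j=\C$. We use $t_j^\pm$ also to denote the midpoints of these strands.

For a 0-chain $c$ on $L$, put $\lambda^c=\bigotimes_x\lambda_x^{\otimes c(x)}$. Transport along a 1-chain $z$ on $L$ gives an isomorphism $\lambda^c\to\lambda^{c+\partial z}$. If $\partial z$ is supported on the midpoints, this is multiplication by a number $\hol(z)$.

Let $B$ be the lower ball of an $r$-bridge sphere. Choose a spine consisting of stems from a base point to its $r$ arcs, and let $c$ be the sum of their ends. The stems determine meridians $b_1,\dots,b_r$. The determinant of $\bigoplus_k(b_k-1)V\to V$ is a linear map
\[
\delta(B):\lambda^c\longrightarrow\textstyle\bigwedge^{2r}V=\C .
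\]
Sliding the $k$-th stem over the $l$-th arc replaces $v\in(b_k-1)V$ by $b_l^{\pm1}v$, which differs from $v$ by an element of $(b_l-1)V$. This does not change the determinant. Neither does twisting a stem around its own arc, changing the base path, or permuting the two-dimensional blocks. Moving the end of a stem along $L$ changes $\delta(B)$ by transport. Any two spines are related by these operations. Consequently:

\begin{itemize}
\item[($*$)] If an isotopy carries $B$ to $B'$, then $\delta(B)$ and $\delta(B')$ correspond under transport along a 1-chain on $L$ that does not depend on $V$.
\end{itemize}

In the same way, stems for the two arcs of $T_i$, with ends $c_i$, give a nonzero map
\[
\kappa_i:\lambda^{c_i}\longrightarrow\textstyle\bigwedge^4(U_{i-1}\oplus U_i)=\C .
\]
If $i$ is special, we use the stems to the two top ends of the twist column. Then $c_i=t_{i-1}^++t_i^{\theta}$, where $\theta$ is the sign of $(-1)^{n_i}$, and $\kappa_i=1$. When $\alpha_i=2$ we fix one choice of $n_i$ for this purpose.

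Choose the lower side in a decorated triangulation with sum $s$. Put $\sigma_i=-1$ if $T_i$ lies below its boundary sphere, and $\sigma_i=1$ otherwise. For $v\in\Z^r$, write $\langle v\rangle=\sum v_j(t_j^+-t_j^-)$.

\begin{lemma}\label{formula}
Up to transport along a 1-chain independent of $V$, the determinant of the lower ball of $S(s)$ is $\bigotimes_{\sigma_i=-1}\kappa_i$, regarded as a map on $\lambda^{c(\sigma,s)}$, where
\[
c(\sigma,s)=\sum_i\frac{1-\sigma_i}{2}\,c_i+\sum_j\frac{\sigma_j+\sigma_{j+1}}4\,(t_j^++t_j^-)-\frac12\langle s\rangle .
\]
\end{lemma}

\begin{proof}
For a block or vertical sphere $X$, let $V_X$ be the sum of the spaces $U_j$ over the sides that it meets. The group of $X$ preserves $V_X$ and acts trivially on $V/V_X$.

We define $\delta$ also for each cap $X$ that arises in the amalgamation. If $\partial X$ is an upper boundary, the lower body is a trivial tangle, and we use the map to $V_X$. Otherwise the lower body is a collar with trivial arcs attached by stems, and we use the map to $V_X/V_{\partial X}$. Thus $\delta(T_i)=\kappa_i$ if $\sigma_i=-1$, and $\delta(T_i)=1$ if $\sigma_i=1$.

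Now amalgamate a triangle, with selected strand $t$ on side $j$, with its caps. First consider its lower body together with the caps below it.

If the singular 1-handle along $t$ is in the lower body, it merges two arcs into one. On each cap that it joins, choose the base point near $t$, so that $U_j$ is one of the blocks. The spaces belonging to the two ends of the handle intersect exactly in $U_j$, and one copy of this block is discarded. (If one end is on the uncapped boundary sphere, the block is absorbed in the quotient.) So the determinants multiply, and the 0-chain acquires the term $-t$.

If that handle is in the upper body, the lower body gains one arc, with a horizontal stem to $\bar t$. This adds the block $U_j$ and the term $+\bar t$.

Finally, each cap $X$ above the triangle adds its own arcs, with their stems prolonged downward. The prolongation changes their blocks only modulo the space belonging to the triangle and the lower caps. The quotient by this space is the direct sum of the spaces $V_X/V_{\partial X}$. So the matrix is block triangular, and each such cap contributes the factor $\delta(X)$.

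It remains to add up the 0-chains. A token $\epsilon e_j$ contributes
\[
\pm\tfrac12(t_j^++t_j^-)-\tfrac\epsilon2(t_j^+-t_j^-),
\]
with the plus sign when $t$ is in the upper body. For any triangle meeting side $j$, let $\epsilon',\epsilon''$ be the signs of its two corners on that side, positive for upper boundary. The coefficient of $t_j^++t_j^-$ contributed by this triangle is $(\epsilon'+\epsilon'')/4$, whether or not its token is at $j$. These coefficients telescope along the side to $(\sigma_j+\sigma_{j+1})/4$.
\end{proof}

\subsection{Proof of Theorem \ref{dist}}

Suppose that $S(s)$ and $S(s')$ are isotopic. Choose their lower sides to correspond under the isotopy, and let $\sigma,\sigma'$ be the resulting signs.

\begin{lemma}\label{signs}
If $i$ is not special, then $\sigma_i=\sigma_i'$.
\end{lemma}

\begin{proof}
Take $\omega=-1$. For each $i$, let $G_i$ act on the Euclidean plane through its dihedral quotient, so that the meridians of the two stems of $T_i$ are reflections in lines at an angle $\varphi=k\pi/\alpha_i$. Here $0<k<\alpha_i$. The product of these meridians represents the singular fiber of the double covering, and $a_{i-1}a_i$ represents its $\pm\beta_i$-th power. So $a_{i-1}$ and $a_i$ are reflections in lines at an angle $\pm\beta_i\varphi$.

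Use two copies of this plane, complexified, as the local module, with unit normal vectors as bases. Transport preserves unit normals up to sign, so it trivializes $\lambda$. In this trivialization
\[
\kappa_i=(\sin\varphi/\sin\beta_i\varphi)^2 .
\]
By ($*$) and Lemma \ref{formula}, $\prod_{\sigma_i=-1}\kappa_i=\prod_{\sigma'_i=-1}\kappa_i$ for all independent choices of the integers $k$. If $i$ is not special, then $\kappa_i<1$ for $k=1$, and $\kappa_i>1$ for $k\beta_i\equiv1\pmod{\alpha_i}$. So $\kappa_i$ occurs on both sides or on neither.
\end{proof}

Thus the same non-special factors $\kappa_i$ occur in both determinants. For special $i$, the coefficient of $\sigma_i$ in $c(\sigma,s)$ is $-\frac14\langle g_i\rangle$. Hence ($*$) and Lemma \ref{formula} give a 1-chain $z$ such that
\begin{equation}\label{z}
2\,\partial z=\Big\langle s-s'+\sum_{i\ \rm special}\frac{\sigma_i-\sigma_i'}2\,g_i\Big\rangle,
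\qquad \hol(z)=1\ \text{ for every }V.
\end{equation}
Write $z=\sum z_i$, where $z_i=px+qy$ is an integer combination of the two arcs $x,y$ of $T_i$, extended to the midpoints of the strands. The number $\hol(z_i)$ depends only on the local module at $i$. So, for any $\omega$ for which local modules exist at all indices, {\it $\hol(z_i)$ does not depend on the choice of that module}.

\begin{lemma}\label{local}
If $i$ is not special, then $z_i=0$. If $i$ is special and $\alpha_i\ge3$, then $\partial z_i$ is an integer multiple of $\langle g_i\rangle$.
\end{lemma}

\begin{proof}
We build local modules from {\it planes}. A plane is a two-dimensional $G_i$-module without nonzero fixed vectors, in which $a_{i-1}-1$ and $a_i-1$ have rank one and distinct images. Its {\it type} is the pair of eigenvalues other than 1 of $a_{i-1}$ and $a_i$. The sum of two planes of mutually inverse types, with entries $\omega^{\pm1}$, becomes a local module once eigenvectors are chosen.

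Let $\omega\ne1$ be close to 1. If $\alpha_i$ is even, $L_i$ has two components, and there is a {\it diagonal} plane of every type. If $\alpha_i$ is odd, Riley \cite{Ri} gives a nonabelian $SL_2(\C)$-representation of $G_i$ in which a meridian has eigenvalue $\omega^{1/2}$. It is irreducible because $\omega$ is not a root of the Alexander polynomial. Its twists by two mutually inverse characters are planes of inverse types. So local modules exist at every index.

\smallskip
{\it Odd $\alpha_i$.} Orient $x$ and $y$ from left to right. Rescaling the basis of the second summand multiplies $\hol(x)$ and $\hol(y)$ by the same arbitrary nonzero number. Hence $p+q=0$. If $i$ is special, the two arcs cross from top to bottom and from bottom to top in the column. So $\partial(x-y)=\pm\langle g_i\rangle$, as required.

\smallskip
{\it Special $i$ with $\alpha_i=2l\ge4$.} Orient $x$ and $y$ down the column, so that $\partial(x+y)=-\langle g_i\rangle$. With the corresponding meridians $a,b$, we have $G_i=\langle a,b\mid(ab)^l=(ba)^l\rangle$. The central element $(ab)^l$ is a longitude of each component, up to a power of its meridian. The matrices
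\[
a=\begin{pmatrix}\omega&1\\0&1\end{pmatrix},\qquad
b=\begin{pmatrix}1&0\\ 2\cos(\pi/l)-\omega-\omega^{-1}&\omega^{-1}\end{pmatrix}
\]
define a plane on which $(ab)^l=-1$. On the diagonal plane of the same type, $(ab)^l$ has the eigenvalues $\omega^l$ and $\omega^{-l}$ on the images of $a-1$ and $b-1$. Exchanging these two planes multiplies $\hol(z_i)$ by $(-\omega^{-l})^p(-\omega^l)^q$. This must be 1 for all $\omega$ near 1, so $p=q$.

\smallskip
{\it Non-special $i$.} The link $L_i$ is hyperbolic \cite{Me}. By Thurston's deformation theory \cite[Lemma 4.1]{NZ}, there is a holomorphic family of irreducible $SL_2(\C)$-representations $\psi_u$ of $G_i$, with one small parameter $u_k$ for each component. On a common eigenline, the $k$-th meridian and longitude have the eigenvalues $e^{u_k/2}$ and $\pm e^{u_k\tau_k(u)/2}$. Here $\tau_k$ is holomorphic and $\tau_k(0)$ is not real.

The family $\overline{\psi_{\bar u}}$ has the same meridian eigenvalues, with $\tau_k(u)$ replaced by $\overline{\tau_k(\bar u)}$. Twist both families by the character that sends the $k$-th meridian to $e^{u_k/2}$. We obtain two planes of the same type. Exchanging them multiplies the holonomy of $\lambda$ around the $k$-th component by $\exp(u_kd_k(u))$, where $d_k$ is holomorphic and $d_k(0)\ne0$.

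If $\alpha_i$ is odd, then $z_i=p(x-y)$ runs $p$ times around the knot $L_i$. So $\exp(pu_1d_1(u))=1$ for all small $u$, and $p=0$. If $\alpha_i$ is even, then $x$ and $y$ run around the two components. Take $u_1=\pm u_2=\log\omega$, with a diagonal plane as the second summand. Letting $\omega\to1$ gives $pd_1(0)\pm qd_2(0)=0$ for both signs. Hence $p=q=0$.
\end{proof}

If $\alpha_i=2$, then $\partial z_i$ is an integer combination of $\langle e_{i-1}\rangle$ and $\langle e_i\rangle$, and both $2e_{i-1}$ and $2e_i$ lie in $\Lambda$. Together with Lemma \ref{local}, this shows that $2\,\partial z_i\in\langle\Lambda\rangle$ for every $i$. By (\ref{z}), $s-s'\in\Lambda$. This completes the proof of Theorem \ref{dist}. \qed

\begin{proof}[Proof of Corollary \ref{count}]
By Theorems \ref{list} and \ref{dist}, $\mu$ is the number of elements of $\Z^m\oplus(\Z/2)^{m'}$ whose length in the standard generators is at most $r-2$ and congruent to $r$ modulo 2. This is the coefficient of $x^{r-2}$ in
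\[
\Big(\frac{1+x}{1-x}\Big)^m\frac{(1+x)^{m'}}{1-x^2}.
\]
If no tangle is special, then $(m,m')=(r,0)$. Otherwise Lemma \ref{twist} identifies two elements of $\Omega_r$. This proves (1).

The non-special vertices divide the sides of $P$ into runs. A run contributes a summand $\Z/2$ if it contains a vertex with $\alpha_i=2$, and a summand $\Z$ otherwise. If all vertices are special, there is a single summand. It is $\Z$ exactly when all $\alpha_i\ge3$ and $r+\sum n_i$ is even. This gives (2) and (3).
\end{proof}

\end{document}
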